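# Optimal entrywise bounds for the Bradley–Terry MLE and Rank Centrality on arbitrary comparison graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the Bradley–Terry–Luce model on an arbitrary fixed design with algebraic connectivity $\lambda_{\mathcal D}$ and dynamic range $\kappa$. We prove that the maximum likelihood estimator (MLE) and Rank Centrality both have entrywise error $O(\sqrt{\kappa\log n/\lambda_{\mathcal D}})$ as soon as $\lambda_{\mathcal D}\gtrsim\kappa\log n$. The rate and the condition are optimal up to absolute constants, and the rate improves the theorem of Yang and Ma by a factor $\sqrt\kappa\log n$. The bound follows from a uniform linear expansion that also improves the pairwise bound and the central limit theorem of Han, Luo and Xu. We show that the remainder in this expansion is sharp for the MLE. We also show that the logarithm we remove cannot be removed for these estimators under outcome-adaptive augmentation.

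## 1. Setting and results

### 1.1 Notation

There are $n\ge3$ items with scores $\theta^\star\perp\mathbf 1$. Write $\operatorname{osc}v=\max_kv_k-\min_kv_k$ and $\kappa=\exp(\operatorname{osc}\theta^\star)$. The letters $c,C$ and the symbols $\lesssim,\asymp$ refer to absolute constants.

A design $\mathcal D$ is a connected multigraph on $[n]$ with one edge per comparison. Orient each edge $e=(i,j)$ so that $\theta_i^\star\le\theta_j^\star$; the estimators do not depend on this choice. The letters $i,j$ always denote the endpoints of the edge under discussion. Let $\chi_k$ be the $k$th basis vector, $b_e=\chi_i-\chi_j$ and $\nabla_ev=v_i-v_j$. Put $L_{\mathcal D}=\sum_eb_eb_e^\top$ and $\lambda_{\mathcal D}=\lambda_2(L_{\mathcal D})$.

The indicators $Y_e$ that $i$ wins are independent, with means $p_e=\sigma(\nabla_e\theta^\star)\le1/2$, where $\sigma$ is the logistic function. Put $w_e=p_e(1-p_e)$. The MLE and Rank Centrality (RC) [9] are the solutions $\hat\theta\perp\mathbf 1$ of, respectively,
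$$\sum_e\big(\sigma(\nabla_e\hat\theta)-Y_e\big)b_e=0,\qquad \sum_e\big(\exp(\hat\theta_i)(1-Y_e)-\exp(\hat\theta_j)Y_e\big)b_e=0 .$$
The second equation is the stationarity equation of the RC Markov chain. We write $\delta=\hat\theta-\theta^\star$.

Each estimator has an associated electrical network. Let $\alpha_k=\frac12\exp(\theta_k^\star-\max_l\theta_l^\star)$, and define
$$a_e=\begin{cases}1&\text{(MLE)},\\ \alpha_i+\alpha_j&\text{(RC)},\end{cases}\qquad c_e=a_ew_e,\qquad H=\sum_ec_eb_eb_e^\top .$$
Note that $a_e\le1$. For the MLE, $H$ is the Fisher information. Set
$$\lambda=\lambda_2(H),\qquad R_{kl}=(\chi_k-\chi_l)^\top H^+(\chi_k-\chi_l),\qquad r=\max_{k,l}R_{kl},\qquad \eta=\sqrt{r/\lambda},$$
and write $R_e=R_{ij}$. None of $1/\lambda,R_{kl},r,\eta$ can increase when comparisons are added.

We have $r\le2/\lambda$ and $w_e\ge1/(4\kappa)$. For RC, $c_e=\alpha_i\alpha_j/(\alpha_i+\alpha_j)\in[\alpha_i/2,\alpha_i]$, and $\alpha_i\ge1/(2\kappa)$. Hence, for both estimators,
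$$r\le2\eta\le4/\lambda,\qquad \lambda\ge\lambda_{\mathcal D}/(4\kappa).\tag{1}$$

### 1.2 Previous results

For Erdős–Rényi designs with bounded $\kappa$, the optimal rate $\sqrt{\log n/\lambda_{\mathcal D}}$ is known down to the connectivity threshold [5, 6]. For general designs, Chen [3] bounded the MLE error by effective resistances under an additional compatibility condition. Bong and Rinaldo [4] proved that the MLE exists with high probability when $\lambda\gtrsim\log n$. The strongest entrywise bounds for arbitrary designs that we know of are the following two.

* **Yang and Ma [1, Theorem 3.1].** If $\lambda_{\mathcal D}\ge C\kappa^2\log n$, then with high probability both estimators satisfy
$$\|\delta\|_\infty\lesssim\kappa\log^{3/2}n/\sqrt{\lambda_{\mathcal D}}.$$
* **Han, Luo and Xu [2].** If $\kappa$ is bounded and $\lambda\gg\log^2n$, then with high probability the MLE satisfies
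$$|\delta_k-\delta_l|\lesssim\sqrt{\kappa R_{kl}\log n}+\kappa\log^2n/\lambda\quad\text{for all }k,l .$$
Moreover, $\delta_k-\delta_l$ is asymptotically normal if $\lambda^2R_{kl}\gg\log^4n$.

Even for bounded $\kappa$, these bounds give consistency only when $\lambda_{\mathcal D}\gg\log^2n$ for the MLE, and $\lambda_{\mathcal D}\gg\log^3n$ for RC. They give the rate $\sqrt{\log n/\lambda_{\mathcal D}}$ only for the MLE, and only when $\lambda_{\mathcal D}\gtrsim\log^3n$.

### 1.3 New results

Define the linear statistic
$$\xi=H^+\sum_ea_e(Y_e-p_e)b_e .$$

**Theorem 1.** There are absolute constants $c_0,C>0$ such that the following holds for either estimator, every design and every $\theta^\star$. If $t\ge\log n$ and $\eta t\le c_0$, then with probability at least $1-\exp(-t)$ the estimator exists uniquely and
$$\|\hat\theta-\theta^\star-\xi\|_\infty\le C\eta t .$$

By (1), the remainder is always $O(t/\lambda)$. The hypothesis can also hold when $\lambda\to0$. For the MLE, the dynamic range does not appear at all.

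**Corollary 2.** The following hold for either estimator.

**(a)** If $t\ge\log n$ and $\eta t\le c_0$, then with probability at least $1-2\exp(-t)$,
$$|\delta_k-\delta_l|\le C\big(\sqrt{R_{kl}\,t}+\eta t\big)\quad\text{for all }k,l .$$

**(b)** If $t\ge\log n$ and $\lambda\ge Ct$, then $\|\delta\|_\infty\le C\sqrt{rt}$ with probability at least $1-2\exp(-t)$.

**(c)** If $\lambda_{\mathcal D}\ge C\kappa\log n$, then with probability at least $1-n^{-10}$ the estimator exists uniquely and
$$\boxed{\;\|\hat\theta-\theta^\star\|_\infty\le C\sqrt{\frac{\kappa\log n}{\lambda_{\mathcal D}}}\;}$$
In particular, a top-$K$ set with score gap $\Delta_K$ is recovered exactly when $\lambda_{\mathcal D}\ge C\kappa\log n\cdot\max\{1,\Delta_K^{-2}\}$.

**(d)** For $k\ne l$ let $s_{kl}^2=\operatorname{Var}(\xi_k-\xi_l)$, which equals $R_{kl}$ for the MLE. If $\eta\log n\le c_0$, then the Kolmogorov distance between $(\delta_k-\delta_l)/s_{kl}$ and $N(0,1)$ is at most $C\eta\log n/s_{kl}+1/n$. Here $\delta$ is defined arbitrarily when the estimator does not exist.

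Thus $\lambda\gg\log n$ suffices for consistency, and $\lambda^2R_{kl}\gg\log^2n$ suffices for asymptotic normality of the MLE.

Part (c) also covers the heterogeneous and semirandom models of [7, 8]. Suppose each edge of $G(n,p)$ is compared $L$ times, $np\ge C\log n$, and further comparisons are added without looking at outcomes. Then $\lambda_{\mathcal D}\ge npL/2$ with high probability [1, Lemma D.1]. So both unweighted estimators have error $O(\sqrt{\kappa\log n/(npL)})$ once $npL\ge C\kappa\log n$.

The next three results show that these bounds cannot be improved in the worst case over designs.

**Proposition 3 (the rate and the condition).** Let $n\ge10$ and $\kappa\ge2$. Let $\mathcal D$ be the star with $L$ comparisons per leaf, so that $\lambda_{\mathcal D}=L$. For every estimator there is a $\theta^\star$ of dynamic range $\kappa$ at which, with probability at least $1/2$, the entrywise error is at least $c\min\{1,\sqrt{\kappa\log n/\lambda_{\mathcal D}}\}$. If $\lambda_{\mathcal D}\le\frac12\kappa\log n$, there is such a $\theta^\star$ at which, with probability at least $1-\exp(-\sqrt n/2)$, neither the MLE nor RC exists.

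**Theorem 4 (the remainder).** Let $D,B,L$ be integers with $D\ge C$, $1\le B\le2^D$ and $CD\le L\le2^D$. There are a design, scores with $\kappa=4$, and a pair $k,l$ such that, for the MLE,
$$\log n\asymp D,\qquad r\asymp1/L,\qquad\lambda\asymp L/B^2,\qquad\sqrt{R_{kl}\log n}\lesssim2^{-D}\eta\log n .$$
With probability at least $0.9$, the MLE exists and $\delta_k-\delta_l\ge c\,\eta\log n$.

Taking $B=1$ shows that an additive term $\log n/\lambda$ is unavoidable in pairwise bounds. Taking $B=L=2^D$ gives $r\le n^{-c}$ and error at least $c\log n$. So small effective resistances alone do not make the MLE consistent. We prove Theorem 4 only for the MLE.

In *outcome-adaptive augmentation*, an adversary sees the outcomes on an initial design $\mathcal D_0$. It then chooses further comparisons, whose outcomes are drawn afresh. Yang and Ma [1, Theorem 4.2] show that their bound still holds for the final design $\mathcal D$, provided $\lambda_{\mathcal D_0}\ge C\kappa^2\log n$.

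**Theorem 5 (adaptivity costs a logarithm).** Let $\theta^\star=0$. For every large $n$ and every integer $L_0\ge1$, there are an initial design with $\lambda_{\mathcal D_0}\ge L_0$ and an adversary such that, with probability at least $1/2$, both estimators exist and satisfy
$$\|\delta\|_\infty\ge c\log^{3/2}n/\sqrt{\lambda_{\mathcal D}} .$$

Consequently, an argument that applies equally to adaptive designs, as the one in [1] does, cannot prove Corollary 2(c).

### 1.4 Method

We move the data from their mean to their observed value along a jump martingale, and follow the estimator along the way. Up to a stopping time, the error is a martingale of variance $O(r)$ plus a drift of size $O(\eta\log n)$. The drift depends on variances rather than on high-probability bounds for the noise, and this saves a logarithm.

Pathwise analysis on the cube is in the spirit of Eldan and Gross [11]. The electrical viewpoint follows [3, 2]. Lemma 6 builds on the truncation arguments of [1, 2]; a closely related sum is bounded by $O(\log n/\lambda)$ for symmetric networks in [2].

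## 2. An estimate for directed networks

Write $\|v\|_H^2=v^\top Hv$. We use three standard facts:
$$|v_k-v_l|\le\sqrt{R_{kl}}\,\|v\|_H,\tag{2}$$
$$\|v\|_H^2\ge\tfrac\lambda2\|v\|_2^2\quad\text{if }|\operatorname{supp}v|\le n/2,\tag{3}$$
$$\sum_{e\subset S}c_eR_e\le|S|\quad\text{for }S\subset[n].\tag{4}$$
Inequality (2) is Cauchy–Schwarz. For (3), centering such a vector removes at most half of its squared norm. For the Foster-type inequality (4), let $H_S=\sum_{e\subset S}c_eb_eb_e^\top$. Since $0\preceq H_S\preceq H$, the left side equals $\operatorname{tr}(H^+H_S)\le\operatorname{rank}H_S\le|S|$.

Call a matrix $J$ *admissible* if $(Jv)_k=\sum_lF_{kl}(v_k-v_l)$, where
$$F_{kl}\ge0,\qquad\sum_lF_{kl}=\sum_lF_{lk},\qquad F_{kl}+F_{lk}\ge\frac13\sum_{e\text{ joining }k,l}c_e .$$
The first two conditions say that $F$ is a circulation. The matrix $H$ is admissible, and so is the transpose of any admissible matrix. Also,
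$$v^\top Jv=\frac12\sum_{k,l}F_{kl}(v_k-v_l)^2\ge\frac16\|v\|_H^2 .\tag{5}$$
Thus $J$ is invertible on $\mathbf 1^\perp$. All inverses below are taken on that space.

**Lemma 6.** Let $J$ be admissible and $u=J^{-1}(\chi_k-\chi_l)$. Then
$$\|u\|_H\le6\sqrt{R_{kl}},\qquad\operatorname{osc}u=u_k-u_l\le6R_{kl},\qquad\sum_ec_eR_e|\nabla_eu|\le C\eta\log n .$$

*Proof.* The first bound follows from (5) and (2).

Let $\Pi=\Pi_I$ be the projection of $\mathbb R$ onto a closed interval $I$, and let $\Psi$ be a primitive of $\Pi$. Since $\Pi$ is nondecreasing and 1-Lipschitz,
$$\Pi(x)(x-x')-\Psi(x)+\Psi(x')=\int_{x'}^x\big(\Pi(x)-\Pi(z)\big)\,dz\ge\tfrac12\big(\Pi(x)-\Pi(x')\big)^2 .$$
Apply this to each ordered pair of coordinates of $u$ and sum with weights $F$. The $\Psi$ terms cancel because $F$ is a circulation. Therefore
$$\tfrac16\|\Pi_Iu\|_H^2\le(\Pi_Iu)^\top Ju=\Pi_I(u_k)-\Pi_I(u_l)\le|I| .\tag{6}$$
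For $I=[u_k,\infty)$ and for $I=(-\infty,u_l]$, the difference in (6) is nonpositive, so $\Pi_Iu$ is constant. Hence all coordinates of $u$ lie in $[u_l,u_k]$. Together with (2), this gives the second bound.

For the third bound, let $Q(v)=\sum_ec_eR_e|\nabla_ev|$, which is a seminorm. Shift $u$ so that $0$ is a median; (6) remains valid. By symmetry it suffices to bound $Q(u_+)$.

For $\gamma>0$ let $S(\gamma)=\{x:u_x>\gamma\}$. Applying (3) and (6) to $\Pi_{[0,\gamma]}u$ gives
$$|S(\gamma)|\le\frac{12}{\lambda\gamma}.\tag{7}$$
By (4) and Cauchy–Schwarz, for all $S$ and $v$,
$$\sum_{e\subset S}c_eR_e|\nabla_ev|\le\sqrt{r|S|}\,\|v\|_H .\tag{8}$$

Put $\gamma_q=2^q/(n\lambda)$ and decompose
$$u_+=\Pi_{[0,\gamma_0]}u+\sum_{q\ge0}\big(\Pi_{[\gamma_q,2\gamma_q]}u-\gamma_q\mathbf 1\big).$$
By (7), only $O(\log n)$ terms are nonzero. By (6) and (8), the first term has $Q\le\sqrt{6rn\gamma_0}=\sqrt6\,\eta$.

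Now let $v=\Pi_{[\gamma,2\gamma]}u$. By (6)–(8), the edges inside $S(\gamma/2)$ contribute at most $12\eta$ to $Q(v)$. Every other edge with $\nabla_ev\ne0$ joins $S(\gamma)$ to the complement of $S(\gamma/2)$. Across such an edge, $\Pi_{[\gamma/2,\gamma]}u$ changes by $\gamma/2$. By (6), these edges have total conductance at most $12/\gamma$. Since $|\nabla_ev|\le\gamma$, they contribute at most $12r\le24\eta$. Summing over the scales finishes the proof. ∎

## 3. The estimator as a function of the data

For $y\in[0,1]^{\mathcal D}$ and $\delta\perp\mathbf 1$, put $\pi_k=\alpha_k\exp(\delta_k)$ and $x_e=\nabla_e(\theta^\star+\delta)$. Define
$$\Phi(\delta,y)=\begin{cases}\sum_e(\sigma(x_e)-y_e)b_e&\text{(MLE)},\\[2pt] \sum_e(\pi_i(1-y_e)-\pi_jy_e)b_e&\text{(RC)},\end{cases}\qquad A_e(\delta)=\begin{cases}1&\text{(MLE)},\\ \pi_i+\pi_j&\text{(RC)}.\end{cases}$$
The map $\Phi$ is affine in $y$, with $\partial\Phi/\partial y_e=-A_e(\delta)b_e$.

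**Solvability.** Draw an arc $i\to j$ if $y_e<1$ and an arc $j\to i$ if $y_e>0$. Let $\mathcal Y$ be the set of $y$ for which this digraph is strongly connected. The equation $\Phi(\delta,y)=0$ is solvable exactly when $y\in\mathcal Y$, and its solution $\delta(y)$ is then unique.

For RC, existence and uniqueness follow from the Perron–Frobenius theorem. For the MLE they follow from Ford's argument [10], which applies unchanged to fractional outcomes: the negative log-likelihood is strictly convex and coercive on $\mathbf 1^\perp$ (see [1, Lemma B.1]). Conversely, at a solution the arc weights $\pi_i(1-y_e)$ and $\pi_jy_e$, divided by $\pi_i+\pi_j$ in the MLE case, form a circulation. A weakly connected digraph carrying a positive circulation is strongly connected.

We have $\delta(p)=0$. By compactness and continuity of $\Phi$:

> **(Closure)** If $y^{(m)}\in\mathcal Y$ converge to $y$ and $\delta(y^{(m)})$ stays bounded, then $y\in\mathcal Y$.

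**The Jacobian.** Let $J=\partial\Phi/\partial\delta$ at $(\delta(y),y)$. Then
$$Jv=\sum_e\sigma'(x_e)(\nabla_ev)b_e\quad\text{(MLE)},\qquad Jv=\sum_e\big(\pi_i(1-y_e)v_i-\pi_jy_ev_j\big)b_e\quad\text{(RC)}.$$
In both cases $(J^\top v)_k=\sum_lF_{kl}(v_k-v_l)$ for a circulation $F$. For the MLE, edge $e$ contributes $\sigma'(x_e)$ to both $F_{ij}$ and $F_{ji}$. For RC it contributes $\pi_i(1-y_e)$ and $\pi_jy_e$ respectively, and the circulation condition is the equation $\Phi=0$.

Each edge contributes a positive total, so $J$ is invertible on $\mathbf 1^\perp$. By the implicit function theorem, $\delta(\cdot)$ is smooth on the relatively open set $\mathcal Y$, and
$$\partial\delta/\partial y_e=A_eJ^{-1}b_e .\tag{9}$$

Suppose $\operatorname{osc}\delta\le1$, so that also $\|\delta\|_\infty\le1$. Since $|\sigma''|\le\sigma'$, we have $\sigma'(x_e)\ge w_e/3$. For RC, $\pi_i(1-y_e)+\pi_jy_e\ge\min(\pi_i,\pi_j)\ge\alpha_i/3\ge c_e/3$. Hence, whenever $\operatorname{osc}\delta\le1$,
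$$J\text{ is admissible},\qquad|A_e-a_e|\le2a_e\operatorname{osc}\delta,\qquad|\sigma'(x_e)-w_e|\le2w_e\operatorname{osc}\delta .\tag{10}$$

**Changing one outcome.** Fix $k\ne l$, and put $d=\chi_k-\chi_l$ and $u^0=H^+d$. Then $\|u^0\|_H^2=R_{kl}$, and $\operatorname{osc}u^0=R_{kl}$ by Lemma 6. Define $\zeta(y)=0$ for the MLE, and for RC define
$$\zeta(y)=\sum_e(y_e-p_e)(\nabla_eu^0)(\alpha_i\chi_i+\alpha_j\chi_j).$$
Let $z_e=1-y_e$, and let $y^e$ be $y$ with coordinate $e$ raised to $1$.

**Lemma 7.** Suppose $r$ is below a sufficiently small absolute constant. Let $y\in\mathcal Y$ satisfy $\omega:=\operatorname{osc}\delta(y)\le1/2$. Then $y^e\in\mathcal Y$ for every $e$. With $J$ and $A_e$ evaluated at $y$, put
$$h^e=\delta(y^e)-\delta(y),\qquad u=(J^\top)^{-1}d,\qquad\rho_e=d^\top h^e-z_eA_e\nabla_eu .$$
Then:

1. $\operatorname{osc}h^e\le18R_e$;
2. $\sum_ew_e(d^\top h^e)^2\le CR_{kl}$;
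3. $\sum_ew_e|\rho_e|\le C\eta\log n$;
4. $\sum_ew_e\big(d^\top h^e-z_ea_e\nabla_eu^0\big)^2\le C\big(r^3+r\omega^2+\|\zeta(y)\|_2^2/\lambda\big)$.

*Proof.* **Part 1.** Raise $y_e$ at unit speed. No arc disappears before it reaches $1$, so the path stays in $\mathcal Y$ until then. While $\operatorname{osc}\delta\le1$, (9), (10) and Lemma 6 give
$$\operatorname{osc}\dot\delta\le18R_e,\qquad\|\dot\delta\|_H\le18\sqrt{R_e}.$$
Since $18r<1/2$, the oscillation of $\delta$ never reaches $1$. By (Closure), $y^e\in\mathcal Y$. Integrating gives part 1, and also $\|h^e\|_H\le18\sqrt r$.

Along with parts 2 and 3 we prove
$$\sum_ew_e\rho_e^2\le Cr^2R_{kl}.\tag{11}$$

**Parts 2 and 3 for the MLE.** Subtracting the equations at $y$ and $y^e$ gives
$$\sum_f\big(\sigma(x_f+\nabla_fh^e)-\sigma(x_f)\big)b_f=z_eb_e .$$
Take the inner product with $u$ and use Taylor's theorem. On the relevant interval $|\sigma''|\le\sigma'\le3w_f$, and $u^\top J=d^\top$. Hence
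$$|\rho_e|\le2\sum_fw_f|\nabla_fu|(\nabla_fh^e)^2 .\tag{12}$$
By Cauchy–Schwarz and $\|h^e\|_H^2\le Cr$,
$$\rho_e^2\le Cr\sum_fw_f(\nabla_fu)^2(\nabla_fh^e)^2 .$$

Define the finite number
$$\Theta=\max_{k'\ne l'}\frac1{R_{k'l'}}\sum_ew_e(h^e_{k'}-h^e_{l'})^2 .$$
Then $\sum_ew_e(\nabla_fh^e)^2\le\Theta R_f$ for every $f$. Since $\|u\|_H^2\le36R_{kl}$, it follows that $\sum_ew_e\rho_e^2\le Cr^2\Theta R_{kl}$. Therefore
$$\sum_ew_e(d^\top h^e)^2\le2\|u\|_H^2+2\sum_ew_e\rho_e^2\le(72+Cr^2\Theta)R_{kl}.$$
This holds for every pair $k,l$, so $\Theta\le72+Cr^2\Theta$. For small $r$ we get $\Theta\le144$, which proves part 2 and (11). By (12) and Lemma 6 applied to $J^\top$,
$$\sum_ew_e|\rho_e|\le2\Theta\sum_fw_fR_f|\nabla_fu|\le C\eta\log n .$$

**Parts 2 and 3 for RC.** Write $\delta=\delta(y)$. With the exponential taken coordinatewise, linearity of $\Phi$ in $\pi$ gives the exact identity
$$J\exp(h^e)=\Phi(\delta+h^e,y)=z_eA_e(\delta+h^e)\,b_e .$$
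Taking the inner product with $u$ gives $\exp(h_k^e)-\exp(h_l^e)=z_eA_e(\delta+h^e)\nabla_eu$. By the mean value theorem,
$$d^\top h^e=z_eA_e(\delta)(\nabla_eu)\exp(\beta_e),\qquad|\beta_e|\le2\|h^e\|_\infty\le36R_e .$$
Hence $|\rho_e|\le Ca_eR_e|\nabla_eu|$ and $|d^\top h^e|\le Ca_e|\nabla_eu|$. Since $w_ea_e^2\le w_ea_e=c_e$, Lemma 6 yields parts 2 and 3 and (11).

**Part 4.** Put $v=u-u^0$. Then
$$d^\top h^e-z_ea_e\nabla_eu^0=\rho_e+z_e(A_e-a_e)\nabla_eu+z_ea_e\nabla_ev .$$
By (10) and (11), the sum in part 4 is at most $C(r^3+r\omega^2+\|v\|_H^2)$. By (5),
$$\tfrac16\|v\|_H^2\le v^\top Jv=d^\top v-(u^0)^\top Jv .\tag{13}$$

For the MLE, the right side of (13) equals $\sum_e(w_e-\sigma'(x_e))\nabla_eu^0\,\nabla_ev$. This is at most $2\omega\sqrt r\,\|v\|_H$.

For RC, let $\tilde v_x=\exp(\delta_x)v_x$. Since $\alpha_i(1-p_e)=\alpha_jp_e=c_e$,
$$(u^0)^\top Jv=(u^0)^\top H\tilde v-\zeta^\top\tilde v=d^\top\tilde v-\zeta^\top\tilde v .$$
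So the right side of (13) is at most $4\omega\|v\|_\infty+2\|\zeta\|_2\|v\|_2$. Since $v\perp\mathbf 1$, we have $\|v\|_\infty\le\sqrt r\,\|v\|_H$ and $\|v\|_2\le\|v\|_H/\sqrt\lambda$.

In both cases $\|v\|_H\le C(\omega\sqrt r+\|\zeta\|_2/\sqrt\lambda)$, which proves part 4. ∎

## 4. Proof of Theorem 1 and Corollary 2

Since $rt\le2\eta t\le2c_0$ and $t\ge1$, Lemma 7 applies once $c_0$ is small.

### 4.1 The interpolation

Let $\nu_e=-\log(1-p_e)$. Because $p_e\le1/2$, we have $\nu_e\le4w_e$. Let $\tau_e$ be independent exponential times with rates $\nu_e$; almost surely they are distinct. For $s\in[0,1]$ set
$$Y_e(s)=1-\mathbb 1\{\tau_e>s\}\exp(-\nu_e(1-s)),\qquad N_e(s)=\mathbb 1\{\tau_e\le s\}-\nu_e(s\wedge\tau_e).$$
Each $N_e$ is a martingale, and
$$dY_e(s)=\big(1-Y_e(s-)\big)\,dN_e(s).\tag{14}$$
We have $Y(0)=p$, and $Y(1)$ has the law of the data. We identify the data with $Y(1)$.

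Let $\mathcal U=\{y\in\mathcal Y:\operatorname{osc}\delta(y)<1/2\}$, a relatively open set containing $p$. Let $T$ be the first time that $Y(s)\notin\mathcal U$, with $T=1$ if there is no such time. By (Closure), for $0<s\le T$ the left limit $Y(s-)$ satisfies the hypothesis of Lemma 7. In particular $Y(T)\in\mathcal Y$. By right-continuity, $T<1$ implies $Y(T)\notin\mathcal U$.

Below, $h^e,\rho_e,z_e,A_e,u$ are evaluated at $Y(s-)$, so they are predictable. Note that $h^e$, $\rho_e$ and $z_e$ vanish after $\tau_e$.

At time $\tau_e$, the process $d^\top\delta(Y(s))$ jumps by $d^\top h^e$. Between jumps its derivative is $-\sum_e\nu_ez_eA_e\nabla_eu$, by (9) and (14). Compensating the jumps gives, for $s\le T$,
$$d^\top\delta(Y(s))=\sum_e\int_0^sd^\top h^e\,dN_e+\int_0^s\sum_e\nu_e\rho_e\,ds' .\tag{15}$$
By Lemma 7(3), the last term has absolute value at most $C\eta\log n$.

### 4.2 Two concentration bounds

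Let $G_e$ be predictable with $|G_e|\le b$, and put $M_s=\sum_e\int_0^sG_e\,dN_e$. For real $\mu$, the process
$$\exp\Big(\mu M_s-\sum_e\int_0^{s\wedge\tau_e}\nu_e\big(\exp(\mu G_e)-1-\mu G_e\big)\,ds'\Big)$$
is the stochastic exponential of $\sum_e\int(\exp(\mu G_e)-1)\,dN_e$. It is therefore a nonnegative supermartingale. Use $\exp(x)-1-x\le x^2$ for $|x|\le1$, and apply the maximal inequality with $\pm\mu$. For fixed $0<\mu\le1/b$, we get with probability at least $1-2\exp(-5t)$ that
$$\sup_{s\le1}|M_s|\le4\mu\int_0^1\sum_ew_eG_e^2\,ds+\frac{5t}\mu .\tag{16}$$

We also use Bernstein's inequality in a separable Hilbert space, a consequence of [12, Theorem 3.4]. If $X_e$ are independent and centered, $\|X_e\|\le b$ and $\sum_e\mathbb E\|X_e\|^2\le V$, then
$$\mathbb P\Big(\Big\|\sum_eX_e\Big\|\ge x\Big)\le2\exp\Big(-\frac{x^2}{2V+2bx}\Big).\tag{17}$$
Apply this in $L^2([0,1];\mathbb R^n)$ to the summands of $s\mapsto\zeta(Y(s))$. Each has norm at most $a_e|\nabla_eu^0|\le r$. Since $Y_e(s)\in[0,1]$ has mean $p_e$, its variance is at most $w_e$. The total second moment is therefore at most $\sum_ew_ea_e^2(\nabla_eu^0)^2\le r$. As $rt\le1$, with probability at least $1-2\exp(-5t)$,
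$$\int_0^1\|\zeta(Y(s))\|_2^2\,ds\le Crt .\tag{18}$$

For each unordered pair $k,l$ we use (18) once and (16) twice. The total failure probability is at most $3n^2\exp(-5t)\le\exp(-t)$. We work on the event that all these bounds hold.

### 4.3 The process does not stop early

Apply (16) with $G_e=d^\top h^e\,\mathbb 1\{s\le T\}$, $b=18r$ and $\mu=\sqrt{t/r}$. This is allowed because $18\sqrt{rt}\le1$. By Lemma 7(2), the martingale in (15) is at most $C\sqrt{rt}$ in absolute value. Maximizing over pairs gives
$$\sup_{s\le T}\operatorname{osc}\delta(Y(s))\le C\big(\sqrt{rt}+\eta\log n\big)\le C\sqrt{\eta t}.\tag{19}$$
For small $c_0$ this is less than $1/2$. Hence $Y(T)\in\mathcal U$, so $T=1$ and the estimator exists uniquely.

### 4.4 The expansion

By (14), $d^\top\xi=\sum_e\int_0^1z_ea_e\nabla_eu^0\,dN_e$. Subtracting this from (15) gives
$$|d^\top(\delta-\xi)|\le|M_1|+C\eta\log n,$$
where $M$ now has integrands
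$$G_e=\big(d^\top h^e-z_ea_e\nabla_eu^0\big)\mathbb 1\{s\le T\}.$$
These satisfy $|G_e|\le19r\le38\eta$. By Lemma 7(4), (18) and (19),
$$\int_0^1\sum_ew_eG_e^2\,ds\le C\big(r^3+r\eta t+rt/\lambda\big)\le C\eta^2t .$$
Inequality (16) with $\mu=1/(38\eta)$ gives $|M_1|\le C\eta t$. Thus $\operatorname{osc}(\delta-\xi)\le C\eta t$. Since $\delta-\xi\perp\mathbf 1$, Theorem 1 follows. ∎

### 4.5 Proof of Corollary 2

We have $\xi_k-\xi_l=\sum_ea_e(Y_e-p_e)\nabla_eu^0$. The summands are independent, centered and bounded by $r\le2\eta$. Their total variance is
$$s_{kl}^2=\sum_ea_ec_e(\nabla_eu^0)^2\le R_{kl},$$
with equality for the MLE.

Part (a) follows from Theorem 1, (17) and a union bound over pairs.

For (b), (1) gives $\eta t\le2t/\lambda\le c_0$. Also $\eta t=\sqrt{rt}\sqrt{t/\lambda}\le\sqrt{rt}$, so (a) gives the claim.

Part (c) is (b) with $t=12\log n$, combined with (1).

For (d), the Berry–Esseen theorem bounds the Kolmogorov distance for $(\xi_k-\xi_l)/s_{kl}$ by $Cr/s_{kl}$. Now apply Theorem 1 with $t=\log n$. ∎

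## 5. Lower bounds

### 5.1 Proof of Proposition 3

Under $P_0$, give the center score $\log\kappa$ and the leaves score $0$, before centering. Under $P_k$, raise leaf $k$ by
$$\Delta=\min\Big\{\log2,\ \tfrac13\sqrt{\kappa\log n/L}\Big\}.$$
On the relevant interval $\sigma'\le2/\kappa$, so $\mathrm{KL}(P_k\|P_0)\le L\Delta^2/\kappa\le\frac19\log n$. By Fano's inequality, every test for $k$ has average error probability at least
$$1-\frac{\frac19\log n+\log2}{\log(n-1)}\ge\frac12 .$$
The $n-1$ centered score vectors are at mutual $\ell_\infty$ distance $\Delta$. This proves the first claim.

Under $P_0$, each leaf independently loses all its comparisons with probability $(1+1/\kappa)^{-L}\ge\exp(-L/\kappa)$. If $L\le\frac12\kappa\log n$, this is at least $n^{-1/2}$. So with probability at least $1-\exp(-\sqrt n/2)$ some leaf never wins, and then $Y\notin\mathcal Y$. ∎

### 5.2 Chains

A *link* is a bundle of $L$ comparisons on one pair. A *chain* has hubs $o_0,\dots,o_\ell$. Its $q$th block consists of
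$$m_q=m\,2^{\lceil q/B\rceil}$$
paths from $o_{q-1}$ to $o_q$. Each path has at most three links and its own interior vertices.

**Lemma 8.** On a chain, every vector $v$ satisfies
$$\sum_x(v_x-v_{o_\ell})^2\le CB^2\,v^\top L_{\mathcal D}v/L .$$
In particular, $\lambda_{\mathcal D}\ge cL/B^2$.

*Proof.* Assume $v_{o_\ell}=0$. Put $E=v^\top L_{\mathcal D}v/L$ and $g_q=\sqrt{m_q}\,|v_{o_{q-1}}-v_{o_q}|$. Cauchy–Schwarz along each path gives $\sum_qg_q^2\le3E$. Also,
$$\sqrt{m_q}\,|v_{o_{q-1}}|\le\sqrt2\sum_{q'\ge q}2^{-(q'-q)/(2B)}g_{q'} .$$
Young's convolution inequality gives $\sum_qm_qv_{o_{q-1}}^2\le CB^2E$. For an interior vertex $x$ of block $q$, $v_x^2$ is at most $2v_{o_{q-1}}^2$ plus four times the sum of squared increments along its path. Summing over all vertices proves the lemma. ∎

### 5.3 Proof of Theorem 4

The construction puts many incidental-parameter problems of Neyman–Scott type [13] in series.

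Take a chain with $\ell=2BD$ and $m=8^D$. Paths in odd blocks have two links, and paths in even blocks have one. Before centering, give even hubs score $2\log2$, odd hubs score $0$, and interior vertices score $\log2$. Then $\kappa=4$ and $\log n\asymp D$. Let $k=o_0$ and $l=o_\ell$.

**The parameters.** Any two hubs are at resistance at most $C\ell/(mL)\le C/L$. Each interior vertex is linked to a hub and takes part in $2L$ comparisons. Hence $r\asymp1/L$.

Lemma 8 gives $\lambda\gtrsim L/B^2$. For the reverse bound, take $v_{o_q}=(1-q/B)_+$ and extend it linearly along paths. This vector is supported on at most $n/2$ vertices, with $\|v\|_2^2\gtrsim mB$ and $\|v\|_H^2\lesssim mL/B$. So (3) gives $\lambda\lesssim L/B^2$.

It follows that $\eta\log n\asymp BD/L$. Since $L\le2^D$,
$$\sqrt{R_{kl}\log n}\lesssim D\sqrt{B/(8^DL)}\le2^{-D}BD/L .$$

**A good event.** For an interior vertex $x$ of an odd block $q$, let $X_x$ be the frequency with which $o_{q-1}$ beats $x$. Let $X_x'$ be the frequency with which $x$ beats $o_q$. Both have mean $2/3$. Put $\epsilon=D\,8^{-D/2}$, so that $\epsilon L\le D\,2^{-D/2}$.

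By Hoeffding's inequality and a union bound, the following hold together with probability at least $0.9$:

* all $X_x$ and $X_x'$ are within $0.01$ of $2/3$ (this uses $L\ge CD$);
* in each block, the overall winning frequency of the stronger items is within $\epsilon$ of its mean;
* in each odd block, the average of $(X_x-X_x')^2$ is within $\epsilon$ of its mean $4/(9L)$.

On this event the MLE exists. Since the blocks meet only at cut vertices, the likelihood is maximized separately in each block.

**The bias of an odd block.** Let $P_x,P_x'$ be the fitted probabilities corresponding to $X_x,X_x'$. The likelihood equations say
$$P_x-P_x'=X_x-X_x',\qquad\sum_xP_x=\sum_xX_x,\qquad\sum_xP_x'=\sum_xX_x' .$$
Let $g=\sigma^{-1}$. The fitted hub difference is $\hat\Delta=g(P_x)+g(P_x')$ for every $x$.

Some $x$ has $P_x\ge X_x$, and hence $P_x'\ge X_x'$. Therefore $\hat\Delta\ge2g(2/3-0.01)$. It follows that every $x$ has $\max(P_x,P_x')\ge2/3-0.01$. Since $|P_x-P_x'|\le0.02$, all fitted probabilities exceed $0.6$.

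On $[0.6,1)$ we have $g''(P)=(2P-1)/(P(1-P))^2\ge2$. Hence
$$g(P)\ge\log2+\tfrac92\big(P-\tfrac23\big)+\big(P-\tfrac23\big)^2 .$$
Apply this to $P_x$ and $P_x'$, average over $x$, and use the likelihood equations:
$$\hat\Delta-2\log2\ge-9\epsilon+\tfrac12\operatorname*{avg}_x(X_x-X_x')^2\ge\frac2{9L}-10\epsilon .$$

**Summing the blocks.** In an even block, the fitted difference is the logit of a single frequency, so its error is $O(\epsilon)$. For large $D$,
$$\delta_k-\delta_l\ge BD\Big(\frac2{9L}-C\epsilon\Big)\ge\frac{BD}{5L}\ge c\,\eta\log n .\qquad∎$$

### 5.4 Proof of Theorem 5

Fix a large $n$ and $L_0$. We will let $L\to\infty$.

**The initial design.** Choose a center $o$ and compare every other item with it $L_0$ times. This gives $\lambda_{\mathcal D_0}\ge L_0$. In addition, place a link on each of $\lfloor n/4\rfloor$ disjoint ordered pairs $(x,x')$ avoiding $o$.

Call a pair *lucky* if $x$ wins with frequency at least $\frac12+\frac14\sqrt{\log n/L}$. As $L\to\infty$, the probability of this tends to
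$$\mathbb P\big(N(0,1)\ge\tfrac12\sqrt{\log n}\big)=n^{-1/8-o(1)} .$$
Put $\ell=\lfloor\frac14\log_2n\rfloor$. For large $n$ and then large $L$, there are at least $2^{\ell+1}$ lucky pairs with probability at least $0.9$. The adversary acts only on this event.

**The adversary.** Choose unpaired items $o_0,\dots,o_{\ell-1}$ other than $o$, and set $o_\ell=o$. For $q=1,\dots,\ell$, assign $2^q$ new lucky pairs to block $q$. For each such pair $(x,x')$, add the links $o_{q-1}x$ and $x'o_q$. This forms a chain with $m=B=1$. Finally, link every item outside the chain to $o$.

Lemma 8 and these last links give $\sum_x(v_x-v_o)^2\le Cv^\top L_{\mathcal D}v/L$ for all $v$. Hence $\lambda_{\mathcal D}\ge cL$.

**The error.** Orient the links, with those of the chain pointing towards $o$. Let $\bar Y_f$ be the winning frequency of the tail of link $f$, and let $\Gamma$ be the unweighted Laplacian of the links.

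Divide the estimating equation by $L$. It is then smooth in $(\delta,\bar Y,1/L)$, with the initial star comparisons carrying weight $1/L$. There are finitely many possible link graphs and star outcomes, independently of $L$. Also $\bar Y_f-\frac12=O_P(L^{-1/2})$. At $\theta^\star=0$ both estimators have $a_e=1$ and $c_e=1/4$. So the implicit function theorem shows that, with probability tending to one, both exist and satisfy
$$\delta=4\,\Gamma^+\sum_f\big(\bar Y_f-\tfrac12\big)b_f+O_P(1/L).$$

The unit current from $o_0$ to $o$ equals $2^{-q}$ on each link of block $q$ and vanishes off the chain. Therefore
$$\delta_{o_0}-\delta_o=4\sum_{q=1}^\ell2^{-q}\sum_{f\in\text{block }q}\big(\bar Y_f-\tfrac12\big)+O_P(1/L).$$
The lucky links contribute at least $\ell\sqrt{\log n/L}$. Given the initial outcomes, the fresh links contribute a centered variable of variance at most $8/L$. By Chebyshev's inequality, for large $n$ and then large $L$, with probability at least $1/2$ both estimators satisfy
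$$\|\delta\|_\infty\ge\frac\ell4\sqrt{\frac{\log n}L}\ge c\,\frac{\log^{3/2}n}{\sqrt{\lambda_{\mathcal D}}}.\qquad∎$$
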